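# The ratios theorem for the circular β-ensemble, for every β > 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unitary ratios theorem, as proved by Bump and Gamburd, evaluates the average over U(N) of a ratio of characteristic polynomials as a sum over swaps. We extend it from β = 2 to every β > 0, exactly and at finite N. The average equals a contour integral of an elementary function, of dimension independent of N. This integral splits exactly into a sum over swaps, and at β = 2 the terms are those of Bump and Gamburd. We deduce the microscopic limit for every β. For rational β we obtain the moments of ratios of the stochastic zeta function with poles in both half-planes.

## 1. The problem and previous results

Fix β > 0 and put θ = β/2 and κ = 2/β. Let $z=(z_1,\dots,z_N)$ have density proportional to $\prod_{i<j}|z_i-z_j|^\beta$ on the torus $\mathbb T^N$. For β = 2 these are the eigenvalues of a Haar unitary matrix. For finite lists $a,b$ write
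$$(a|b)^s=\prod_{i,j}(1-a_i/b_j)^s,\qquad V_s(a)=\prod_{i\ne j}(1-a_i/a_j)^s,\qquad d^\times a=\prod_i\frac{da_i}{2\pi i\,a_i}.$$
All powers are principal values, taken factor by factor.

Let $x=(x',x'')$ be a list of nonzero numbers, with $x'=(x_1,\dots,x_L)$ and $x''=(x_{L+1},\dots,x_{L+K})$. Let $y=(y_1,\dots,y_R)$ and $v=(v_1,\dots,v_Q)$ satisfy $0<|y_r|<1<|v_j|$. We study
$$\mathcal R_N=\mathbb E\,\frac{(x'|z)\,(z|x'')}{(y|z)^\theta\,(z|v)^\theta}.\tag{1}$$
For an $L$-element set $S\subset\{1,\dots,L+K\}$ put
$$X_S=\frac{x_1\cdots x_L}{\prod_{a\in S}x_a},\qquad Y_S=\frac{(x_S|v)\,(y|x_{S^c})}{(x_S|x_{S^c})^\kappa\,(y|v)^\theta}.$$
With $x_a=-1/\alpha_a$, $y=\delta$ and $v=1/\gamma$, Theorem 3 of Bump and Gamburd [BG] reads
$$\mathcal R_N=\sum_{|S|=L}X_S^N\,Y_S\qquad(\beta=2,\ N\ge Q,R).\tag{2}$$

The best results known to me are the following.

* **β = 1, 2, 4.** Conrey, Farmer and Zirnbauer [CFZ] prove (2) for $R\le N+L$ and $Q\le N+K$; see also [CFS]. For β = 1, 4 there are Pfaffian formulas [BS].
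* **General β, finite N.** Matsumoto [Ma] studied exactly the average (1). He expressed it as sums of super-Jack polynomials over partitions, gave a hyperdeterminantal expression, and proved a β ↔ 4/β duality with denominators on one side of the circle. For related series see [DL]. For dualities for products or reciprocals of characteristic polynomials see [De] and the survey [Fo].
* **General β, limits.** Valkó and Virág [VV] evaluate moments of ratios of the stochastic zeta function when all poles lie in one half-plane. Okounkov [Ok] gives the correlation functions at rational β as integrals of multivariate Bessel series. The recent papers [AN, CMNN] give asymptotics for moments of absolute values on the circle.

To my knowledge, no exact analogue of (2) was known for general β with denominators on both sides of the circle. Nor was an elementary integral formula of dimension independent of N. We prove both.

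## 2. New results

We use curves $\rho(\varphi)e^{i\varphi}$, with ρ continuous and piecewise $C^1$, oriented by increasing φ.

* A **loop** is such a curve with ρ positive and 2π-periodic.
* A **petal** is such a curve defined on an interval of length less than 2π, with ρ positive in the interior and vanishing to first order at both ends. It starts and ends at 0.

By rotation invariance we assume that no $y_r$ is a negative real number. Throughout, $W$ is a petal that encloses all $y_r$ and avoids the negative axis, and $U$ is a loop that encloses $W$. Put
$$\sigma=\theta(N-R)+L,\qquad C_k(s,\tau)=\prod_{i=1}^k\frac{\Gamma(s+i\tau)}{\Gamma(\tau)\,\Gamma(s+(i-1)\tau+1)},\qquad Z_N=C_L(N,\kappa)\,C_R(\sigma,\theta).$$
For $u\in U^L$ and $w\in W^R$ define
$$\mathcal K=\prod_{l=1}^L\Big(\frac{x_l}{u_l}\Big)^N\prod_{r=1}^R\frac{w_r^\sigma}{y_r^\sigma}\cdot\frac{V_\kappa(u)V_\theta(w)}{(w|u)^2}\cdot\frac{(y|u)\,(w|x')}{(u|x')^\kappa\,(y|w)^\theta}.$$

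**Theorem 1 (exact formula).** Let β > 0 and σ ≥ 0. Let $h$ be holomorphic near the closed unit disc, with $h(0)=1$. Suppose that $U$ lies in that disc, and that $x_1,\dots,x_L$ and the zeros of $h$ lie outside $U$. Then
$$\mathbb E\Big[\frac{(x'|z)}{(y|z)^\theta}\prod_{j=1}^Nh(z_j)\Big]=\frac1{L!\,R!\,Z_N}\int_{U^L\times W^R}\mathcal K\,\frac{\prod_rh(w_r)}{\prod_lh(u_l)^\kappa}\,d^\times u\,d^\times w,\tag{3}$$
where $h^\kappa$ is the branch equal to 1 at 0. In particular, if no $x_a$ lies on a segment $[0,y_r]$, then
$$\mathcal R_N=\frac1{L!\,R!\,Z_N}\int_{U^L\times W^R}\mathcal I\,d^\times u\,d^\times w,\qquad \mathcal I=\mathcal K\,\frac{(w|x'')\,(u|v)}{(w|v)^\theta\,(u|x'')^\kappa}.\tag{4}$$
In (4) the curves may leave the disc, provided that all $x_a$ stay outside $U$ and all $v_j$ stay outside $W$.

The case $R=0$ is essentially the known duality and follows directly from Jack orthogonality. The main new content is the case $L,R\ge1$.

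Now let $W_r$ be a thin petal around $[0,y_r]$. Let $U_a$ be the image under $u\mapsto1/u$ of a thin petal around $[0,1/x_a]$, oriented by increasing argument. Thus $U_a$ surrounds the ray $x_a[1,\infty)$.

**Theorem 2 (sum over swaps).** Let β > 0, and assume
$$\theta(N-R)+L\ge0,\qquad \theta(N-Q)+K\ge0.$$
Suppose that the $x_a$ have distinct arguments, the $y_r$ have distinct arguments, and no $x_a$ lies on a segment $[0,y_r]$. Then, exactly,
$$\mathcal R_N=\sum_{|S|=L}X_S^N\,Y_{S,N},\qquad Y_{S,N}=\frac1{X_S^NZ_N}\int_{\prod_{a\in S}U_a\times\prod_rW_r}\mathcal I\,d^\times u\,d^\times w .$$
For every β and fixed $x,y,v$, we have $Y_{S,N}=Y_S+O(1/N)$. For β = 2 we have $Y_{S,N}=Y_S$.

The case β = 2 is therefore (2), in the larger range of [CFZ]. The next corollary removes the restriction on N, and for rational β it removes the exponent θ.

**Corollary 3.** Suppose that no $x_a$ lies on a segment $[0,y_r]$.

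(a) For all β > 0 and all $N\ge1$, $\mathcal R_N$ is an explicit integral of an elementary function, of dimension $L+R+2\max(0,\lceil-\sigma\rceil)$.

(b) If β = 2p/q with $p,q$ positive integers, then $\mathbb E\big[(x'|z)(z|x'')/((y|z)(z|v))\big]$ is also such an integral for all $N\geq 1$. Its dimension is $L+(2p+q-2)R$ once $\theta N+L\ge R$.

For the microscopic limit write
$$\langle a|b\rangle^s=\prod_{i,j}(b_j-a_i)^s,\qquad \Delta_s(a)=\prod_{i\ne j}(a_i-a_j)^s.$$
Call $(a,b,c)\in\mathbb C^{L+K}\times\mathbb C^R\times\mathbb C^Q$ **admissible** if $\operatorname{Re}b_r<0<\operatorname{Re}c_j$ for all $r,j$, and no $a_j$ lies on a half-line $b_r+(-\infty,0]$.

For admissible parameters choose upward curves $\Gamma_\pm=\{f_\pm(\tau)+i\tau:\tau\in\mathbb R\}$. Here $f_-<f_+$ are smooth and $f_\pm(\tau)=\pm|\tau|$ for large $|\tau|$. We require the $a_j$ to lie to the right of $\Gamma_+$, the $b_r$ to the left of $\Gamma_-$, and the $c_j$ to the right of $\Gamma_-$.

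**Theorem 4 (microscopic limit).** Let $x=e^{a/N}$, $y=e^{b/N}$ and $v=e^{c/N}$. For every β > 0, locally uniformly on admissible parameters,
$$N^{-\kappa(L-\theta R)(K-\theta Q)}\,\mathcal R_N\longrightarrow F(a,b,c),$$
where
$$F=\frac{\Gamma(\kappa)^L\Gamma(\theta)^R\theta^{(1-\theta)R}}{L!\,R!\,(2\pi i)^{L+R}}\int_{\Gamma_+^L\times\Gamma_-^R}e^{\sum_{l\le L}(a_l-s_l)+\theta\sum_r(t_r-b_r)}\,\frac{\Delta_\kappa(s)\Delta_\theta(t)\,\langle b|s\rangle\langle s|c\rangle\langle t|a\rangle}{\langle t|s\rangle^2\langle s|a\rangle^\kappa\langle b|t\rangle^\theta\langle t|c\rangle^\theta}\,ds\,dt.$$

Let $\Lambda_N(a)=\prod_j(1-z_je^{-a/N})$. By [VV], $\Lambda_N(a)/\Lambda_N(0)$ converges in law, locally uniformly in $a$, to $\Lambda(a)=e^{-a/2}\zeta_\beta(-ia)$. Here $\zeta_\beta$ is the stochastic zeta function, a random entire function with only real zeros. Write $b^{[j]}$ for the list $b$ repeated $j$ times.

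**Corollary 5 (poles in both half-planes).** Let β = 2p/q. Let $a\in\mathbb C^{k+l}$, $b\in\mathbb C^k$ and $c\in\mathbb C^l$, with $\operatorname{Re}b_i<0<\operatorname{Re}c_j$. Put $L=pk$, $K=pl$ and
$$A=(a_1,\dots,a_k,\,b^{[p-1]},\,a_{k+1},\dots,a_{k+l},\,c^{[p-1]}).$$
Then
$$\mathbb E\,\frac{\prod_j\Lambda(a_j)}{\prod_i\Lambda(b_i)\prod_j\Lambda(c_j)}=e^{\sum_{i\le k}(b_i-a_i)}\lim_{\varepsilon\downarrow0}F(A+i\varepsilon,\,b^{[q]},\,c^{[q]}).$$
If $(A,b^{[q]},c^{[q]})$ is admissible, one may simply put ε = 0.

**Scope and method.** We extend the unitary theorem of [BG], and do not treat its orthogonal and symplectic versions. The key step is to show that $\mathcal K$ is the kernel of an operator that is diagonal on super-Jack polynomials, with the circular Jack norms as eigenvalues. This is a deformed analogue of a Baxter Q-operator; compare [Ha]. We use Sen's identity [Se] to obtain a kernel function, as in [HL]. The weight $V_\kappa(u)V_\theta(w)/(w|u)^2$ appears, up to a monomial and on other contours, in [AHL].

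## 3. Preliminaries

### Jack polynomials

Let $P_\lambda=P^\tau_\lambda$ be the monic Jack function with Macdonald's parameter $1/\tau$, and let $P_\lambda^\vee$ be the dual basis (Macdonald's $Q_\lambda$). Write $\|\lambda\|^2=\sum\lambda_i^2$. We use the following facts from [Mac, Ch. VI, especially §10].

**(J1)** For two sets of power sums $p,p'$,
$$\exp\Big(\tau\sum_np_np'_n/n\Big)=\sum_\lambda P_\lambda[p]\,P^\vee_\lambda[p'].$$

**(J2)** In $k$ variables, $P_\lambda=0$ if $\ell(\lambda)>k$. Otherwise $P_{\lambda+(1^k)}=w_1\cdots w_kP_\lambda$, and
$$\frac1{k!}\int_{\mathbb T^k}P_\lambda(w)P^\vee_\mu(1/w)V_\tau(w)\,d^\times w=\delta_{\lambda\mu}\prod_{i=1}^k\frac{\Gamma(\lambda_i+\tau(k-i+1))}{\Gamma(\tau)\,\Gamma(\lambda_i+\tau(k-i)+1)}.$$

**(J3)** $p_1P_\lambda=\sum_\square\psi_{\lambda,\square}P_{\lambda+\square}$, summed over addable boxes, with all $\psi_{\lambda,\square}>0$.

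**(J4)** In $k$ variables, with $D_i=w_i\partial_{w_i}$, the operator
$$H^\tau=\sum_iD_i^2+\tau\sum_{i\ne j}\frac{w_i+w_j}{w_i-w_j}D_i$$
acts on $P_\lambda$ by the scalar $\|\lambda\|^2-\tau\|\lambda'\|^2+\tau k|\lambda|$.

### Contours

In the next lemma κ and θ may be any positive numbers. Write $\eta=(u,w)$ and $D_a=\eta_a\partial_{\eta_a}$.

**Lemma 6.** Let $J=V_\kappa(u)V_\theta(w)g(u,w)$, with $g$ holomorphic near $U^L\times(W\setminus\{0\})^R$. Suppose that $g$ and all $D_ag$ are $O(\prod_r|w_r|^{\theta(R-1)+\delta})$ for some δ > 0.

(a) $\int D_aJ\,d^\times\eta=0$ for every $a$.

(b) Deform the radial functions of the curves linearly, $\rho_t=(1-t)\rho_0+t\rho_1$, through loops or petals. If the hypotheses on $g$ hold uniformly along the way, then $\int J\,d^\times\eta$ is unchanged. The final $w$-curve may be a finite union of petals.

*Proof.* Distinct nonzero points of a curve have distinct arguments. So $V_\kappa$ and $V_\theta$ are holomorphic away from collisions and from 0. We may take δ ≤ 1. We have
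$$|J|\le C\prod_r|w_r|^\delta\prod_{r<s}|w_r-w_s|^{2\theta}\prod_{k<l}|u_k-u_l|^{2\kappa}.$$
Hence $J$ is continuous, and vanishes at collisions and at $w_r=0$. The same bound holds for $D_aJ$ with an extra factor $1+\sum_b(|\eta_a|+|\eta_b|)/|\eta_a-\eta_b|$, where $b$ runs over the other variables on the same curve. This is integrable, since the curves have no cusps. Now (a) follows from Fubini's theorem and the fundamental theorem of calculus.

For (b), put $\ell_a=\log\rho_t(\varphi_a)+i\varphi_a$, using the radial function of the curve carrying $\eta_a$. Away from collisions,
$$\partial_t\Big(J\prod_b\partial_{\varphi_b}\ell_b\Big)=\sum_a\partial_{\varphi_a}\Big(J\,\partial_t\ell_a\prod_{b\ne a}\partial_{\varphi_b}\ell_b\Big).$$
For $0<t<1$ the function $\partial_t\ell_a$ is bounded, so the right side integrates to zero as in (a). Continuity at $t=0,1$ follows by dominated convergence from
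$$\rho_t^{\delta-1}|\rho_t'|\le\rho_0^{\delta-1}|\rho_0'|+\rho_1^{\delta-1}|\rho_1'|,$$
where a term is read as 0 if its ρ vanishes. ∎

The lemma applies to $\mathcal K$ and $\mathcal I$, with δ = σ + θ.

**Lemma 7.** Let τ > 0, $s\ge0$ and $\ell(\nu)\le k$. Let $W$ be a petal that avoids the negative axis and encloses $y_1,\dots,y_k$. Then
$$\frac1{k!}\int_{W^k}\prod_i\frac{w_i^s}{y_i^s}\;\frac{V_\tau(w)P^\tau_\nu(w)}{(y|w)^\tau}\,d^\times w=P^\tau_\nu(y)\prod_{i=1}^k\frac{\Gamma(s+\nu_i+\tau(k-i+1))}{\Gamma(\tau)\,\Gamma(s+\nu_i+\tau(k-i)+1)}.$$
For ν = ∅ the right side is $C_k(s,\tau)$. If $s$ is an integer, the formula also holds for any loop $W$ enclosing the $y_i$.

*Proof.* By scaling, assume $|y_i|<1$. For integer $s$, Lemma 6(b) lets us replace $W$ by $\mathbb T$. The formula then follows from (J1) and (J2).

Next let $W$ lie in the sector $|\arg w|<\pi/(4k)$. Both sides are holomorphic and of exponential type in $\operatorname{Re}s\ge0$, and are $O(e^{\pi|s|/2})$ on the imaginary axis. They agree at the nonnegative integers, so they agree identically by Carlson's theorem.

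Finally, the left side does not depend on $W$, so it is holomorphic in $y\in(\mathbb C\setminus(-\infty,0])^k$. The general case follows by analytic continuation. ∎

## 4. An integral operator for super-Jack polynomials

In this section **θ is irrational** and σ ≥ 0. Put $\xi=(x',y)$ and $\eta=(u,w)$. Give the first $L$ coordinates mass $m_a=-\kappa$ and the last $R$ coordinates mass $m_a=1$. Then
$$M:=\sum_am_a=R-\kappa L,\qquad \sigma=\theta(N-M),\qquad\theta m_a^2=1+(\theta-1)m_a.\tag{5}$$
Let $\mathcal A$ be the algebra generated by the polynomials $p_n(\xi)=\sum_am_a\xi_a^n$, $n\ge1$. The super-Jack polynomial $\hat P_\lambda\in\mathcal A$ is $P_\lambda^\theta$ evaluated at these power sums. For $f\in\mathcal A$ define
$$Tf(\xi)=\frac1{L!\,R!\,Z_N}\int_{U^L\times W^R}\mathcal K\,f(\eta)\,d^\times\eta,$$
with $x_1,\dots,x_L$ outside $U$.

By Lemma 6(b), $Tf$ does not depend on the curves. It is holomorphic on the set where the $y_r$ lie in the slit unit disc and the nonzero $x_l$ avoid the segments $[0,y_r]$. This set is connected, as one sees by pushing the $x_l$ radially out of the disc.

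**Proposition 8.** For every partition λ,
$$T\hat P_\lambda=\omega_\lambda\hat P_\lambda,\qquad\omega_\lambda=\prod_{(i,j)\in\lambda}\frac{j-1+\theta(N-i+1)}{j+\theta(N-i)}.$$

*Proof.* We use the operators
$$H=\sum_am_a^{-1}D_a^2+\theta\sum_{a\ne b}m_b\frac{\xi_a+\xi_b}{\xi_a-\xi_b}D_a,\qquad B=\sum_a\xi_aD_a,\qquad D_a=\xi_a\partial_{\xi_a}.$$

**Step 1: the action on $\mathcal A$.** A direct computation using (5) gives
$$Hp_n=\big((1-\theta)n^2+\theta Mn\big)p_n+\theta n\sum_{j=1}^{n-1}p_jp_{n-j},\qquad\sum_am_a^{-1}(D_ap_j)(D_ap_n)=jn\,p_{j+n}.$$
These formulas determine $H$ on $\mathcal A$. They are the formulas for $H^\theta$ in $k$ variables, with $k$ replaced by $M$. Since (J4) holds for all large $k$, we recover the result of Sergeev and Veselov [SV]:
$$H\hat P_\lambda=\big(\|\lambda\|^2-\theta\|\lambda'\|^2+\theta M|\lambda|\big)\hat P_\lambda.$$
For a box $\square=(i,j)$ put $\operatorname{ct}(\square)=j-1-\theta(i-1)$. Adding □ to λ raises the eigenvalue by $2\operatorname{ct}(\square)+1-\theta+\theta M$. Also $[H,p_1]=2B+(1-\theta+\theta M)p_1$. So (J3) gives, for every constant γ,
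$$(B+\gamma p_1)\hat P_\lambda=\sum_\square\psi_{\lambda,\square}\,(\operatorname{ct}(\square)+\gamma)\,\hat P_{\lambda+\square}.\tag{6}$$

**Step 2: $HT=TH$ on $\mathcal A$.** Put $\operatorname{sh}(t)=t^{1/2}-t^{-1/2}$. Only logarithmic derivatives matter in this step, so any local branches may be used. For variables $t_a$ with arbitrary nonzero masses $\mu_a$, let
$$\Psi=\prod_{a<b}\operatorname{sh}(t_a/t_b)^{\theta\mu_a\mu_b},\qquad \mathcal L=\sum_a\mu_a^{-1}D_a^2.$$
Sen's identity states that $\mathcal L\Psi=\mathcal V\Psi$, where
$$\mathcal V=\theta\sum_{a<b}\frac{(\mu_a+\mu_b)(\theta\mu_a\mu_b-1)}{\operatorname{sh}(t_a/t_b)^2}+\frac{\theta^2}{12}\Big(\big(\textstyle\sum\mu_a\big)^3-\sum\mu_a^3\Big).\tag{7}$$
To verify it, put $c_{ab}=(t_a+t_b)/(t_a-t_b)$ and use
$$D_a\log\Psi=\tfrac\theta2\mu_a\sum_{b\ne a}\mu_bc_{ab},\qquad D_ac_{ab}=\tfrac12(1-c_{ab}^2),\qquad c_{ab}c_{ac}+c_{ba}c_{bc}+c_{ca}c_{cb}=1.$$
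From now on $\Psi,\mathcal L,\mathcal V$ refer to the masses $m_a$. Then
$$H=\Psi^{-1}(\mathcal L-\mathcal V)\Psi=\Psi^{-2}\sum_am_a^{-1}D_a\Psi^2D_a.\tag{8}$$
Define
$$G=\prod_a(\eta_a/\xi_a)^{\theta(N-M/2)m_a}\prod_{a,b}\operatorname{sh}(\xi_a/\eta_b)^{-\theta m_am_b}.$$
Locally,
$$\mathcal K=\text{const}\cdot\Psi(\eta)^2G.\tag{9}$$
Indeed, write each sh as a monomial times the corresponding binomial in $\mathcal K$. The leftover exponents of $x_l,u_l,y_r,w_r$ are then $N,-N,-\sigma,\sigma$ respectively.

Apply (7) to the variables $(\xi,\eta)$ with masses $(m,-m)$. The mixed terms vanish, because either $m_a=m_b$ or $\theta m_am_b=-1$. Hence $\Psi(\xi)\Psi(\eta)G$, with the first product in $G$ omitted, is annihilated by
$$(\mathcal L_\xi-\mathcal V(\xi))-(\mathcal L_\eta-\mathcal V(\eta)).$$
Conjugating this operator by the omitted product adds a multiple of $\sum_a(D_{\xi_a}+D_{\eta_a})$, which kills functions homogeneous of degree zero. So the operator also annihilates $\Psi(\xi)\Psi(\eta)G$. By (8), this says $H_\xi G=H_\eta G$.

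Using (8) and (9) we obtain
$$f\,H_\xi\mathcal K-\mathcal K\,H_\eta f=\sum_am_a^{-1}D_{\eta_a}\Big[\mathcal K\,\big(f\,D_{\eta_a}\log G-D_{\eta_a}f\big)\Big].$$
The expression in parentheses is holomorphic near the contours, including at $w_r=0$. Lemma 6(a) now gives $HTf=THf$.

**Step 3: a second intertwining relation.** We have $(s^2\partial_s+t^2\partial_t)\log\operatorname{sh}(s/t)=(s+t)/2$. Together with (9) and (5), this gives
$$(B_\xi+B_\eta)\log\mathcal K=(\theta N+1-\theta)\,p_1(\eta)-\theta N\,p_1(\xi)-\sum_a\eta_a.$$
By Lemma 6(a), $\sum_aD_{\eta_a}(\eta_a\mathcal Kf)$ integrates to zero. Therefore
$$(B+\theta Np_1)\,T=T\,\big(B+(\theta N+1-\theta)p_1\big)\quad\text{on }\mathcal A.\tag{10}$$

**Step 4: $T1=1$.** It suffices to treat $|x_l|>1$, with $U=\mathbb T$. Replace $y$ by $\varepsilon y$ and $w$ by $\varepsilon w$, where $0<\varepsilon\le1$. The only factor of $\mathcal K$ that changes is the one coupling $(x',u)$ to $(y,w)$. It becomes
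$$(\varepsilon y|u)\,(\varepsilon w|x')\,(\varepsilon w|u)^{-2}.$$
Its power series in ε converges uniformly on the contours. The coefficient of $\varepsilon^d$ is a polynomial, separately symmetric in $y$, $w$, $1/x'$ and $1/u$. It is homogeneous of degree $d$ in $(y,w)$ and of degree $d$ in $(1/x',1/u)$.

Apply Lemma 7 in the variables $w$, and again in the variables $1/u$. We get
$$T1(x',\varepsilon y)=1+\sum_{d\ge1}\varepsilon^dF_d,\qquad F_d\in\operatorname{span}\{P_\nu^\theta(y)P_\mu^\kappa(1/x'):|\nu|=|\mu|=d\}.$$
Under the same substitution, $H=H_0+O(\varepsilon)$, where
$$H_0=H^\theta_y-\theta H^\kappa_{x'}+\theta R\sum_lD_{x_l}+L\sum_rD_{y_r}.$$
Step 2 gives $HT1=0$. So the first nonzero $F_d$, if there is one, satisfies $H_0F_d=0$.

The operator $H^\kappa_{x'}$ is invariant under $x'\mapsto1/x'$. By (J4), $H_0$ therefore acts on $P_\nu^\theta(y)P_\mu^\kappa(1/x')$ by the scalar
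$$\big(\|\nu\|^2+\|\mu'\|^2\big)-\theta\big(\|\nu'\|^2+\|\mu\|^2\big).$$
For $d\ge1$ this is nonzero, since θ is irrational. Hence every $F_d$ vanishes, and $T1=1$.

**Step 5: induction on |λ|.** Suppose $T\hat P_\lambda=\omega_\lambda\hat P_\lambda$. Apply (10) to $\hat P_\lambda$ and use (6). By the definition of ω, the result is
$$\sum_{\square=(i,j)}\psi_{\lambda,\square}\,\big(j+\theta(N-i)\big)\Big[T\hat P_{\lambda+\square}-\omega_{\lambda+\square}\hat P_{\lambda+\square}\Big]=0.$$
The coefficients are nonzero, since θ is irrational. By Step 2, each bracket lies in the eigenspace of $H$ for the eigenvalue belonging to $\lambda+\square$. These eigenvalues are distinct, because $\operatorname{ct}(\square)$ strictly decreases as one moves down the addable boxes. So every bracket vanishes. ∎

## 5. Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* First let θ be irrational. Write $\log h(z)=\theta\sum_np'_nz^n/n$ near 0. Replace $h(z)$ by $h(\varepsilon z)$ in (3). Both sides are then holomorphic in ε near $[0,1]$, so it suffices to compare Taylor coefficients at 0.

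By (J1) and Proposition 8, the coefficient of $\varepsilon^d$ on the right is
$$\sum_{|\lambda|=d}P^\vee_\lambda[p']\,T\hat P_\lambda(\xi)=\sum_{|\lambda|=d}P^\vee_\lambda[p']\,\omega_\lambda\hat P_\lambda(\xi).\tag{11}$$
On the left, (J1) gives
$$\prod_jh(\varepsilon z_j)=\sum_\lambda\varepsilon^{|\lambda|}P^\vee_\lambda[p']P_\lambda(z),\qquad\frac{(x'|z)}{(y|z)^\theta}=\sum_\mu\hat P_\mu(\xi)P^\vee_\mu(1/z).$$
The second series, grouped by degree, converges uniformly on the torus because $|y_r|<1$. By (J2),
$$\mathbb E[P_\lambda(z)P^\vee_\mu(1/z)]=\delta_{\lambda\mu}\,\omega_\lambda.$$
This includes the case $\ell(\lambda)>N$, where both sides vanish. So the coefficient on the left is also (11).

For rational θ, take irrational values increasing to θ. The condition σ ≥ 0 persists along this sequence, and both sides of (3) converge by dominated convergence.

For (4), take $h(z)=\prod_k(1-z/x_{L+k})\prod_j(1-z/v_j)^{-\theta}$, with $W$ and $U$ close to $\{0\}\cup\bigcup_r[0,y_r]$. Lemma 6(b) gives the stated freedom in the contours. ∎

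*Proof of Corollary 3.* (a) If σ < 0, append $\lceil-\sigma\rceil$ variables to $x'$, so that (4) applies. The average is a polynomial in the new variables, and equals $\mathcal R_N$ when they all vanish. Hence $\mathcal R_N$ is its mean as each new variable runs over $\mathbb T$. The curves $U,W$ can be kept fixed inside the open unit disc.

(b) Since $q\theta=p$, we have $(z|v)^{-1}=(z|v^{[p-1]})\,(z|v^{[q]})^{-\theta}$. Cauchy's formula gives
$$\frac1{(y_r|z)}=\int_{\mathbb T^{p-1}}\frac{(\tilde x|z)}{(y_r^{[q]}|z)^\theta}\prod_{i=1}^{p-1}\frac{d\tilde x_i}{2\pi i\,(\tilde x_i-y_r)}.$$
Insert these identities and apply (4). The new value of σ is $\theta N+L-R$. If it is negative, use (a). ∎

## 6. Proof of Theorem 2

At β = 2, two integration variables cannot take residues at the same pole. The next lemma replaces this fact when the poles become branch cuts.

**Lemma 9.** Let $k\ge2$ and τ > 0, and let $W$ be a petal around $[0,1]$ that avoids the negative axis. Let $f$ be holomorphic when all variables lie on or inside $W$, except at 0. Suppose that $f$ and all $D_if$ are $O(\prod|w_i|^\delta)$ there, for some δ > 0. Then
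$$I(\tau):=\int_{W^k}V_\tau(w)\prod_i\frac{w_i^{\tau(k-2)}}{(1-1/w_i)^\tau}\,f(w)\,d^\times w=0.$$

*Proof.* The factor multiplying $f$ is bounded on $W^k$, locally uniformly in $\operatorname{Re}\tau>0$. So $I$ is holomorphic there, and it suffices to treat $0<\tau<1$.

By Lemma 6(b), we may take $W$ to consist of the two arcs
$$w=s\,e^{i\epsilon\varphi_0(1-s/s_0)},\qquad 0\le s\le s_0,\quad\epsilon=\pm1,$$
with $s_0>1$ close to 1 and $\varphi_0>0$ small. Let $\varphi_0\to0$. The function $\prod_i s_i^{\delta-1}|1-s_i|^{-\tau}$ justifies dominated convergence.

Fix the moduli, and label them so that $s_1>\dots>s_k$. The limiting integrand depends on the signs $\epsilon_j$ only through three factors:

* the orientation contributes $-\epsilon_j$;
* $V_\tau$ contributes $e^{i\pi\tau(j-1)\epsilon_j}$, because $\arg(w_i/w_j)$ has sign $-\epsilon_j$ for $i<j$;
* $(1-1/w_j)^{-\tau}$ contributes $e^{-i\pi\tau\epsilon_j}$ if $s_j<1$, and 1 if $s_j>1$.

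If $s_1>1$, the sum over $\epsilon_1$ vanishes. If $s_1<1$, then $s_2<1$, the two phases for $j=2$ cancel, and the sum over $\epsilon_2$ vanishes. ∎

**The exact decomposition.** Start from (4). By Lemma 6(b), shrink $W$ to the union of the petals $W_r$, which lie in disjoint sectors.

Put $\sigma'=\theta(N-Q)+K\ge0$. As $u_l\to\infty$, the function $\mathcal I/V_\kappa(u)$ is of order
$$|u_l|^{-N+Q-\kappa(K+L)}=|u_l|^{-\kappa(L-1)-\kappa(\sigma'+1)}.$$
So the argument of Lemma 6(b) applies in the variables $1/u_l$, with $\delta=\kappa(\sigma'+1)$. It lets us enlarge $U$ to the union of the $U_a$.

Expand the integral according to the piece on which each variable lies. Suppose that exactly $k\ge2$ variables lie on some $W_r$. Fix all the other variables and rescale by $y_r$. The integral then has the form of Lemma 9, with τ = θ and δ = σ + θ, so it vanishes. If $k\ge2$ variables lie on some $U_a$, the same argument applies in the variables $x_a/u_l$, with τ = κ and $\delta=\kappa(\sigma'+1)$.

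In the surviving terms, each $W_r$ carries one variable, and the $u_l$ occupy $L$ distinct curves $U_a$, $a\in S$. By symmetry each $S$ occurs $L!\,R!$ times. This proves the decomposition.

**The individual terms.** Index the $u$-variables by $a\in S$, and define $G_S$ by
$$X_S^{-N}\mathcal I=G_S(u,w)\prod_{a\in S}\frac{(x_a/u_a)^N}{(1-u_a/x_a)^\kappa}\prod_r\frac{(w_r/y_r)^\sigma}{(1-y_r/w_r)^\theta}.\tag{12}$$
The function $G_S$ does not depend on $N$, and
$$G_S(x_S,y)=\frac{V_\kappa(x_S)V_\theta(y)}{(y|x_S)^2}\cdot\frac{(y|x_S)(x_S|v)}{V_\kappa(x_S)(x_S|x_{S^c})^\kappa}\cdot\frac{(y|x_S)(y|x_{S^c})}{V_\theta(y)(y|v)^\theta}=Y_S.$$

Let β = 2. The integrand is then a rational differential form. It is regular at $w_r=0$ and at $u_a=\infty$, because $\sigma,\sigma'\ge0$. Each contour surrounds only the simple pole displayed in (12). Taking residues gives $Z_NY_{S,N}=Y_S$, and $Z_N=1$.

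For general β, put $u_a=x_ae^{s_a}$ and $w_r=y_re^{-t_r}$. In these coordinates $G_S$ is holomorphic, with at most exponential growth, in a neighbourhood of fixed width of $[0,\infty)^{L+R}$. Hence
$$|G_S-Y_S|\le C\varrho\,e^{C\varrho},\qquad \varrho=\sum|s_a|+\sum|t_r|.$$
Move each contour to distance $1/N$ from $[0,\infty)$, and rescale all variables by $N$. On these contours $|1-e^{s}|\ge c|s|$. It follows that $G_S-Y_S$ contributes $O(N^{L(\kappa-1)+R(\theta-1)-1})$ to the integral of (12).

By Lemma 7 with $k=1$, the constant $Y_S$ contributes $Y_S\,C_1(N,\kappa)^LC_1(\sigma,\theta)^R$. By Stirling's formula, both $C_1(N,\kappa)^LC_1(\sigma,\theta)^R$ and $Z_N$ equal
$$\frac{N^{L(\kappa-1)}(\theta N)^{R(\theta-1)}}{\Gamma(\kappa)^L\,\Gamma(\theta)^R}\big(1+O(1/N)\big).\tag{13}$$
Thus $Y_{S,N}=Y_S+O(1/N)$. ∎

## 7. Proofs of Theorem 4 and Corollary 5

*Proof of Theorem 4.* For large $N$, use the following contours in (4).

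* $U=\{e^{s/N}:s\in\Gamma_+,\ |\operatorname{Im}s|\le\pi N\}$.
* $W$ consists of $\{e^{t/N}:t\in\Gamma_-,\ |\operatorname{Im}t|\le N\}$ and two fixed arcs. On these arcs the radial function decreases linearly from $e^{-1}$ at $|\varphi|=1$ to 0 at $|\varphi|=2$.

On the fixed arcs $|w^\sigma|\le e^{-\sigma}$. So the part of the integral with a variable on one of them is $O(N^Ce^{-\theta N})$.

On the remaining part, every binomial in $\mathcal I$ has the form $1-e^{-d/N}$, where $d$ is a difference of two of the variables and parameters $s,t,a,b,c$. We have
$$N(1-e^{-d/N})\to d,\qquad |N(1-e^{-d/N})|\le C|d|.$$
For the binomials in the denominator, $|d|$ is bounded below and $|\operatorname{Im}d|\le(\pi+1)N+O(1)$. Hence $|N(1-e^{-d/N})|$ is bounded below for them. The rescaled integrand is therefore dominated by a polynomial in the $|s_l|,|t_r|$ times
$$\exp\Big(-c\sum|\operatorname{Im}s_l|-c\sum|\operatorname{Im}t_r|\Big),$$
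locally uniformly in the parameters. So dominated convergence applies.

The binomials and the measure contribute $N$ to the power
$$\kappa L(K+1)+\theta R(Q+1)-LQ-RK-L-R.$$
Dividing by (13) leaves the stated constant and the exponent
$$\kappa KL+\theta QR-LQ-RK=\kappa(L-\theta R)(K-\theta Q).\qquad∎$$

*Proof of Corollary 5.* We first show that, for $\operatorname{Re}d\ne0$, every moment of $|\Lambda_N(a)/\Lambda_N(d)|$ is bounded in $N$, locally uniformly in $a\in\mathbb C$.

Since $|\Lambda_N(d)|=e^{-\operatorname{Re}d}|\Lambda_N(-\bar d)|$, we may assume $\operatorname{Re}d>0$. We have $|\Lambda_N(a)|^2=(e^{-\bar a/N}|z)(z|e^{a/N})$. So for a positive integer $n$, the moment $\mathbb E|\Lambda_N(a)/\Lambda_N(d)|^{2pn}$ has the form (1), with $L=K=pn$ and $R=Q=qn$. In particular $L=\theta R$.

If $\operatorname{Im}a\ne\operatorname{Im}d$, the parameters are admissible and Theorem 4 gives the bound. In general, choose $d'$ with $\operatorname{Re}d'>0$ and $\operatorname{Im}d'\ne\operatorname{Im}a,\operatorname{Im}d$. Then apply Cauchy–Schwarz to the product of $\Lambda_N(a)/\Lambda_N(d')$ and $\Lambda_N(d')/\Lambda_N(d)$.

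Now put
$$\Xi_{N,\varepsilon}=\frac{\prod_j\Lambda_N(A_j+i\varepsilon)}{\prod_i\Lambda_N(b_i)^p\prod_j\Lambda_N(c_j)^p}.$$
The numerator and denominator have equally many factors. So $\Xi_{N,\varepsilon}$ converges in law to the variable $\Xi_\varepsilon$ defined in the same way with Λ in place of $\Lambda_N$. By Hölder's inequality and the moment bound, $\Xi_{N,\varepsilon}$ is bounded in $L^2$, uniformly in $N$ and $\varepsilon\in[0,1]$. By Fatou's lemma, so is $\Xi_\varepsilon$. Uniform integrability gives
$$\mathbb E\,\Xi_{N,\varepsilon}\to\mathbb E\,\Xi_\varepsilon\quad(N\to\infty),\qquad \mathbb E\,\Xi_\varepsilon\to\mathbb E\,\Xi_0\quad(\varepsilon\downarrow0).$$
The variable $\Xi_0$ is the ratio in the corollary.

Finally, $\Lambda_N(a)=e^{-a}(e^{a/N}|z)\prod_j(-z_j)$. Apply this to the first $L$ numerator factors and to the factors $\Lambda_N(b_i)^p$. The products $\prod_j(-z_j)$ cancel, and we obtain
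$$\mathbb E\,\Xi_{N,\varepsilon}=e^{\sum_{i\le k}(b_i-a_i)-iL\varepsilon}\,\mathcal R_N,$$
where $\mathcal R_N$ has microscopic parameters $(A+i\varepsilon,b^{[q]},c^{[q]})$. These are admissible for small ε > 0, and $L=\theta R$. Theorem 4 completes the proof. ∎
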